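\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\Sig}{\Sigma^2_{\mathrm{oper}}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The maximal asymptotic variance of operator symbols of Dirichlet type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For orthonormal systems $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ in a complex
Hilbert space, Hedenmalm and Shimorin proved that
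\[
\sum_{l=2}^{+\infty}s^l\bigg|\sum_{j+k=l}(jk)^{-\frac12}
\langle x_j,y_k\rangle\bigg|^2\le 2\log\frac1{1-s}+\Ordo(1),\qquad 0\le s<1,
\]
and an example of Chase shows that $2$ cannot be lowered to $1.72$. We prove
that neither number is the best constant. The best constant exists, it equals
the maximal asymptotic variance $\Sig$ of the diagonal Dirichlet symbol of a
contraction, and it satisfies
\[
1.85<\Sig<1.99.
\]
The upper bound comes from a trace inequality which quantifies an index
obstruction, and the lower bound from a lacunary matrix of Hankel type. We also
show that the method of Chase is optimal among permutations. The exact value
of $\Sig$ is not determined here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
By a \emph{contraction} we mean a complex matrix $A=(a_{jk})_{j,k\ge1}$ of norm
at most $1$ on $\ell^2$. We say that $A$ has \emph{size $N$} if $a_{jk}=0$
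whenever $\max(j,k)>N$. The standard basis vectors are $e_j$, the trace norm
is $\|\cdot\|_1$, and $x_+:=\max(x,0)$. For functions on $(0,1)$, $\|\cdot\|$ is
the $L^2$ norm. The letter $C$ and the symbol $\Ordo(\cdot)$ refer to absolute
constants. To a contraction we attach
\[
c_l(A):=\sum_{j+k=l}\frac{a_{jk}}{\sqrt{jk}},\qquad
f_A(z):=\sum_{l=2}^{+\infty}c_l(A)z^l,\qquad |z|<1.
\]
The \emph{asymptotic variance} of $f_A$, in the sense of McMullen \cite{McM}, is
\[
\sigma(f_A)^2:=\limsup_{s\to1^-}\frac{1}{\log\frac1{1-s}}
\sum_{l=2}^{+\infty}s^l|c_l(A)|^2,
\]
and we put $\Sig:=\sup_A\sigma(f_A)^2$, with the supremum over all contractions.

\subsection{Orthonormal systems and Gaussian analytic functions}
If $\{x_j\}$ and $\{y_k\}$ are orthonormal systems, then
$a_{jk}=\langle x_j,y_k\rangle$ is a contraction. Every contraction arises in
this way: in $\ell^2\oplus\ell^2$, take $y_k=e_k\oplus0$ and
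$x_j=A^Te_j\oplus(I-\bar AA^T)^{1/2}e_j$.

The functions $f_A$ were introduced by Hedenmalm and Shimorin \cite{HS}. They
are the diagonal Dirichlet symbols of contractions on $L^2$ of the unit disk.
They are also the analytic correlations $\expect\Phi(z)\Psi(z)$ of two jointly
Gaussian copies $\Phi,\Psi$ of the Gaussian analytic function of the Dirichlet
space. The main theorem of \cite{HS} is the estimate
\begin{equation}
\sum_{l=2}^{+\infty}s^l|c_l(A)|^2\le 2s\log\frac1{1-s}+s,\qquad 0\le s<1.
\label{eq-HS}
\end{equation}
The same paper contains a permutation matrix, found by Zachary Chase, with
$\sigma(f_A)^2\approx1.7208$. Thus $1.72\le\Sig\le2$, and \cite{HS} raises the
question of whether the value $2$ is optimal.

\subsection{The main estimate}
We answer that question in the negative, and improve the lower bound as well.

\begin{thm}
We have $1.85<\Sig<1.99$.
\label{thm-main}
\end{thm}

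The upper bound is proved in Sections \ref{sec-shift} and \ref{sec-form}, and
the lower bound in Section \ref{sec-lac}. The definition of $\Sig$ involves one
contraction at a time. The next result shows that it is nevertheless the sharp
constant in the uniform estimate \eqref{eq-HS}, up to a bounded term. Put
\[
M(N):=\max_A\sum_{l\le N}|c_l(A)|^2.
\]
The maximum is attained by a contraction of size $N$. We may take it symmetric,
because passing to $\frac12(A+A^T)$ does not change the numbers $c_l$.

\begin{thm}
We have $M(N)/\log N\to\Sig$ as $N\to+\infty$, and every contraction $A$ obeys
\[
\sum_{l=2}^{+\infty}s^l|c_l(A)|^2\le\Sig\log\frac1{1-s}+C,\qquad 0\le s<1.
\]
Moreover, there is a contraction with $\sigma(f_A)^2=\Sig$.
\label{thm-best}
\end{thm}

Together, the two theorems give the following.

\begin{cor}
Any two orthonormal systems in a complex Hilbert space satisfy
\[
\sum_{l=2}^{+\infty}s^l\bigg|\sum_{j+k=l}(jk)^{-\frac12}
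\langle x_j,y_k\rangle\bigg|^2\le 1.99\log\frac1{1-s}+C,\qquad 0\le s<1.
\]
With $s=r^2$, the same bound holds for the mean of $|\expect\Phi(z)\Psi(z)|^2$
over the circle $|z|=r$. If $1.99$ is replaced by $1.85$, both statements fail
for every choice of $C$.
\end{cor}

\subsection{Permutations}
To improve substantially on the example of Chase, one has to leave the class of
permutation matrices. Let
\[
\Sigma^2_{\mathrm{perm}}:=\max_{d>1}\,\frac{1}{\log d}
\bigg(\pi-4\arcsin\frac1{\sqrt{d+1}}\bigg)^2=1.7208\ldots.
\]
The maximum occurs between $d=29$ and $d=30$. Chase's example corresponds to
$d=29$.

\begin{prop}
If a contraction $A$ has at most one nonzero entry in each row and each column,
then $\sigma(f_A)^2\le\Sigma^2_{\mathrm{perm}}$. Equality holds for some
permutation matrix.
\label{prop-perm}
\end{prop}

\subsection{Related work and a comment on the method}
Strict inequalities are known for two special classes of operators.
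Multiplication operators lead to Bergman projections of functions bounded by
$1$. For these, Astala, Ivrii, Per\"al\"a, and Prause \cite{AIPP} showed that
the maximal asymptotic variance lies between $0.879$ and $1$, and Hedenmalm
\cite{Hed1} showed that it is less than $1$. Grunsky operators lead to
conformal mappings, where Hedenmalm \cite{Hed2} recently obtained a bound less
than $1$; see also Debnath and Hedenmalm \cite{DH}. These results use structure
which a general contraction lacks. We know of no earlier improvement of either
side of $1.72\le\Sig\le2$.

The idea behind our upper bound is as follows. Equality in the argument that
gives the constant $2$ would require $A$ to be unitary and of the form
$a_{jk}=\sqrt{jk}\,u_{j+k}$. Such a matrix intertwines the Bergman shift with
its adjoint. This is impossible for a unitary matrix, since the adjoint has a
kernel and the shift does not. The obstruction is the classical one which
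prevents Hankel operators from being invertible (see \cite{Peller}). Our task is
to make it stable under errors which are small only in a logarithmic mean. For
this we use shifts whose length is comparable to the indices involved.

The lower bound keeps the lacunary frequencies of Chase, which also appear in
\cite{AIPP}. We combine them with the trace duality pointed out in \cite{HS} in
connection with \cite{ARSW}. The standard matrix inequalities that we need may
be found in \cite{Bhatia}.

\section{Dilations and the best constant}

\subsection{Dilations and profiles}
For a contraction $A$ and an odd integer $m\ge1$, let $A^{[m]}$ be the matrix
with entry $a_{jk}$ at the positions
\[
(mj+r,\,mk-r),\qquad |r|<m/2,
\]
and zeros elsewhere. It is the tensor product of $A$ with an $m\times m$
permutation matrix, bordered by zeros, so it is a contraction. This operation
is a matrix counterpart of the substitution $z\mapsto z^m$.

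For $l\ge2$, define a step function on the line by $a_l(x):=a_{j,l-j}$ if
$|x-j|<\frac12$ and $1\le j<l$, and $a_l(x):=0$ otherwise. The nonzero entries
of $A^{[m]}$ lie on the antidiagonals with index sum $ml$, and the entry at
$(i,ml-i)$ is $a_l(i/m)$. The \emph{profiles} of $A$ and their means are
\[
\beta_l(\tau):=\frac{a_l(l\tau)}{\sqrt{\tau(1-\tau)}},\quad 0<\tau<1,
\qquad\quad \tilde c_l:=\int_0^1\beta_l(\tau)\,\diff\tau .
\]
The rows and columns of $A$ have norm at most $1$. Hence, if $A$ has size $N$,
\begin{equation}
\sum_l\|\beta_l\|^2=\sum_l\int|a_l(x)|^2\Big(\frac1x+\frac1{l-x}\Big)\diff x
\le2\int_{1/2}^{N+1/2}\frac{\diff x}{x}=2\log(2N+1).
\label{eq-mass}
\end{equation}

\begin{lem}
Each of the sums $\sum_{l\le N}|c_{ml}(A^{[m]})|^2$ and
$\sum_{l\le N}|\tilde c_l|^2$ differs from $\sum_{l\le N}|c_l(A)|^2$ by
$\Ordo(1)$, uniformly in $A$, $m$, and $N$.
\label{lem-compare}
\end{lem}

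\begin{proof}
Both $c_{ml}(A^{[m]})$ and $\tilde c_l$ are obtained from $c_l(A)$ by replacing
$(jk)^{-1/2}$ with an average of $[(j+\rho)(k-\rho)]^{-1/2}$ over
$|\rho|\le\frac12$. The relative change is $\Ordo(1/\min(j,k))$. For
$\alpha\in\{0,1\}$ and $R\ge2$, the Cauchy--Schwarz inequality gives
\[
\sum_{R\le l<2R}\bigg(\sum_{j\le l/2}
\frac{j^{-\alpha}|a_{j,l-j}|}{\sqrt{j(l-j)}}\bigg)^2
\le\frac2R\bigg(\sum_{j\le R}j^{-\frac12-\alpha}\bigg)
\sum_{j\le R}j^{-\frac12-\alpha}\sum_k|a_{jk}|^2=\Ordo(R^{-\alpha}),
\]
and the same holds for $A^T$. So, on the block $R\le l<2R$, the sequence
$c_l(A)$ has $\ell^2$ norm $\Ordo(1)$, and the perturbation has $\ell^2$ norm
$\Ordo(R^{-1/2})$. The squares therefore change by $\Ordo(R^{-1/2})$ in total
on this block. We sum over $R=2,4,8,\ldots$.
\end{proof}

Since $|\tilde c_l|\le\|\beta_l\|$, the lemma and \eqref{eq-mass} give
$M(N)\le2\log N+\Ordo(1)$, which recovers the constant $2$.

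\subsection{The proof of the uniform estimate}

\begin{proof}[Proof of Theorem \ref{thm-best}]
Summation by parts shows that for every contraction,
\begin{equation}
\sum_l s^l|c_l(A)|^2\le(1-s)\sum_{N\ge1}s^NM(N).
\label{eq-Abel}
\end{equation}
Hence $\Sig\le\limsup M(N)/\log N\le2$.

Now fix $N$, let $A$ be a maximizer for $M(N)$ of size $N$, and put $n:=2N+1$.
The matrix $A^{[n^i]}$ uses only indices in $(n^i/2,n^{i+1}/2)$ and only
antidiagonals in $(n^i,n^{i+1})$. So $A_\infty:=\sum_{i\ge0}A^{[n^i]}$ is a
direct sum, and hence a contraction. By Lemma \ref{lem-compare}, each range
$n^i<l<n^{i+1}$ contributes at least $M(N)-C$ to $\sum|c_l(A_\infty)|^2$. Since
$\sum_i s^{n^i}\sim(\log n)^{-1}\log\frac1{1-s}$ as $s\to1^-$, we obtain
\[
\frac{M(N)-C}{\log(2N+1)}\le\Sig
\qquad\text{and}\qquad
\frac{M(N)-C}{\log(2N+1)}\le\liminf_{R\to+\infty}\frac{M(R)}{\log R}.
\]
It follows that $M(N)/\log N\to\Sig$ and that $M(N)\le\Sig\log N+\Ordo(1)$. We
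insert the last bound into \eqref{eq-Abel}. The probability weights
$(1-s)s^{N-1}$ have mean $1/(1-s)$, so Jensen's inequality gives the asserted
estimate.

Finally, let $m_1:=1$ and $m_{i+1}:=(2N_i+1)m_i$, where $N_i\to+\infty$ so fast
that $\log m_i/\log N_i\to0$. Let $A_i$ be a maximizer for $M(N_i)$ of size
$N_i$. The direct sum $A:=\sum_iA_i^{[m_i]}$ satisfies
\[
\sum_{l\le m_{i+1}}|c_l(A)|^2\ge M(N_i)-C=(\Sig+\mathrm{o}(1))\log m_{i+1}.
\]
Taking $1-s=1/(m_{i+1}\log m_{i+1})$, we see that $\sigma(f_A)^2\ge\Sig$.
\end{proof}

\subsection{The optimal permutations}

\begin{proof}[Proof of Proposition \ref{prop-perm}]
Truncate $A$ to size $N$ and replace its nonzero entries by $1$. The result is
a contraction, and $|c_l|$ does not decrease for $l\le N$. Its profiles are
$\beta_l=w1_{E_l}$ for some sets $E_l$, where $w(\tau):=[\tau(1-\tau)]^{-1/2}$.
Among sets $E$ with $\int_Ew^2=2\log d$, the integral $\int_Ew$ is largest when
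$E$ is the sublevel set $[\frac1{d+1},\frac d{d+1}]$ of $w$. It then equals
$\pi-4\arcsin (d+1)^{-1/2}$. Therefore
$|\tilde c_l|^2\le\frac12\Sigma^2_{\mathrm{perm}}\|\beta_l\|^2$. Now
\eqref{eq-mass}, Lemma \ref{lem-compare}, and summation by parts give the bound.

For equality, we use Chase's construction with the maximizing real value of
$d$: reverse the order of the integers in each interval
$[\lfloor d^m\rfloor,\lfloor d^{m+1}\rfloor)$, $m\ge0$. The $m$-th interval
produces a single coefficient $c_l$, with $l\sim(d+1)d^m$. This coefficient is
a Riemann sum which tends to $\pi-4\arcsin(d+1)^{-1/2}$.
\end{proof}

\section{A shift inequality for contractions}
\label{sec-shift}

\subsection{The trace inequality}
We fix the functions
\[
\mu(y):=\begin{cases}5/2,&0<y\le1,\\ 1+y^{-2},&y>1,\end{cases}
\qquad\quad \nu(y):=\mu(y)\min(1,1/y),
\]
and the constant
\[
q_0:=16+\int_0^{+\infty}\frac{(\mu-1)^2}{\mu}\,\diff y
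=\frac{179}{10}-\frac\pi4=17.11460\ldots.
\]
The next lemma limits the correlation between entries which are $p$ steps apart
on an antidiagonal.

\begin{lem}
Let $A$ be a contraction of finite size, and let $p\ge1$ be an integer. Then
\[
2\re\sum_{j\le8p}\,\sum_{k>p}\Big(1-\frac pk\Big)^{\frac12}
a_{jk}\,\bar a_{j+p,k-p}
+\sum_{j\le8p}\,\sum_{k\ge1}\nu\Big(\frac kp\Big)|a_{jk}|^2\le q_0\,p.
\]
\label{lem-shift}
\end{lem}

\begin{proof}
Let $X$ consist of the first $8p$ rows of $A$. Let $Y$ have $8p$ rows, with
entries $a_{j+p,k-p}$ for $k>p$ and $0$ for $k\le p$. Both are contractions,
and we may regard them as finite matrices. Let $D$ be diagonal with entries
$d_k:=\min(1,p/k)$. The first double sum equals $\tr(X(I-D)^{1/2}Y^*)$, so its
modulus is at most
\[
\|X(I-D)^{1/2}\|_1=\tr(XX^*-XDX^*)^{1/2}\le\tr(I-XDX^*)^{1/2}
=8p-\tr F(XDX^*),
\]
where $F(x):=1-\sqrt{1-x}$. The matrices $XDX^*$ and $D^{1/2}X^*XD^{1/2}$ have
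the same nonzero eigenvalues. Since $F$ is convex on $[0,1]$ and $F(0)=0$,
Jensen's inequality for the diagonal entries of the second matrix gives
\[
\tr F(XDX^*)=\tr F(D^{1/2}X^*XD^{1/2})
\ge\sum_kF\bigg(d_k\sum_{j\le8p}|a_{jk}|^2\bigg).
\]
For any $\mu>0$ we have $2\sqrt{1-x}\le\mu(1-x)+1/\mu$, that is,
$2F(x)\ge\mu x-(\mu-1)^2/\mu$. We use this with $\mu=\mu(k/p)$ in the $k$-th
term. The function $(\mu(y)-1)^2/\mu(y)$ is nonincreasing, so its values at the
points $k/p$ have sum at most $(q_0-16)p$. The lemma follows.
\end{proof}

\subsection{Averaging over the length of the shift}
For $\tau,\tau'\in(0,1)$, put
\[
K(\tau,\tau'):=\frac{\sqrt{\tau\tau'}\,(1-\max(\tau,\tau'))}{(\tau-\tau')^2}
\qquad\text{if }\ \min(\tau,\tau')\le\tfrac89\max(\tau,\tau'),
\]
and $K(\tau,\tau'):=0$ otherwise. Further, let
\[
h(\tau):=\tau\Lambda\Big(\frac{8(1-\tau)}\tau\Big),\qquad
\Lambda(y):=\int_0^y\nu=
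\begin{cases}\frac52y,&y\le1,\\ 3+\log y-\frac12y^{-2},&y\ge1.\end{cases}
\]
We consider the Hermitian form
\[
\calQ(\beta):=2\int_0^1\!\!\int_0^1K(\tau,\tau')\beta(\tau)
\overline{\beta(\tau')}\,\diff\tau\,\diff\tau'
+2\int_0^1h(\tau)|\beta(\tau)|^2\,\diff\tau .
\]

\begin{prop}
The profiles of a contraction of size $N$ satisfy
\[
\sum_l\calQ(\beta_l)\le2q_0\log(16N)+5.
\]
\label{prop-average}
\end{prop}

\begin{proof}
Fix a real $t>0$. Apply Lemma \ref{lem-shift} to $A^{[m]}$ with
$p=\lceil tm\rceil$, divide by $m$, and let $m\to+\infty$ through the odd
integers. The left-hand side is a Riemann sum for finitely many bounded,
piecewise continuous functions of compact support. In the limit we get
$G(t)\le q_0t$, where
\[
G(t):=\sum_l\int_0^{8t}\bigg\{2\re\Big[\Big(1-\frac t{l-x}\Big)_+^{\frac12}
a_l(x)\overline{a_l(x+t)}\Big]
+\nu\Big(\frac{l-x}t\Big)|a_l(x)|^2\bigg\}\diff x,
\]
and the integrand is read as $0$ where $a_l(x)=0$.

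The functions $a_l$ are supported in $[\frac12,N+\frac12]$. Thus $G(t)=0$ for
$t<\frac1{16}$. For $t>N$ the first term vanishes, and
$G(t)\le\frac52\sum|a_{jk}|^2\le\frac52N$. Consequently,
\[
\int_0^{+\infty}G(t)\frac{\diff t}{t^2}\le q_0\log(16N)+\frac52 .
\]

It remains to identify this integral with $\frac12\sum_l\calQ(\beta_l)$. In the
first term, substitute $x=l\tau$ and $x+t=l\tau'$. The condition $x\le8t$
becomes $\tau\le\frac89\tau'$, and
\[
\frac{\diff x\,\diff t}{t^2}=\frac{\diff\tau\,\diff\tau'}{(\tau'-\tau)^2},
\qquad
\Big(1-\frac t{l-x}\Big)^{\frac12}a_l(x)\overline{a_l(x+t)}
=\sqrt{\tau\tau'}\,(1-\tau')\,\beta_l(\tau)\overline{\beta_l(\tau')}.
\]
This yields $\iint K\beta_l\bar\beta_l$. In the second term we use
\[
\int_{x/8}^{+\infty}\nu\Big(\frac{l-x}t\Big)\frac{\diff t}{t^2}
=\frac1{l-x}\,\Lambda\Big(\frac{8(l-x)}x\Big),
\]
which yields $\int h|\beta_l|^2$.
\end{proof}

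\section{The proof of the upper bound}
\label{sec-form}

If the constant $2$ were sharp, nearly extremal contractions would have
profiles which are nearly constant on average. We will see that
$\calQ(1)>q_0$, which conflicts with Proposition \ref{prop-average}. Two lemmas
make the conflict quantitative. We call $\beta$ \emph{symmetric} if
$\beta(1-\tau)=\beta(\tau)$ almost everywhere. The profiles of a symmetric
matrix have this property.

\subsection{A lower bound for the form}

\begin{lem}
For symmetric $\beta\in L^2(0,1)$, we have $\calQ(\beta)\ge-9.5\,\|\beta\|^2$.
\label{lem-negative}
\end{lem}

\begin{proof}
Let $v_0:=\log\frac98$. Put $\kappa(v):=(2\sinh\frac v2)^{-2}$ for
$|v|\ge v_0$, and $\kappa(v):=0$ otherwise. Then
\[
K(\tau,\tau')=\frac{\kappa(\log(\tau/\tau'))}{\sqrt{\tau\tau'}}
\int_0^1 1_{(0,u)}(\tau)\,1_{(0,u)}(\tau')\,\diff u .
\]
We estimate the Fourier transform of $\kappa$. Since
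$\cos x+\frac12\cos2x\ge-\frac34$, we have for $b>0$ and real $\omega$ that
\[
\int_b^{4b}\frac{\cos\omega v}{v^2}\,\diff v
=\int_b^{2b}\frac{\cos\omega v+\frac12\cos2\omega v}{v^2}\,\diff v
\ge-\frac3{8b}.
\]
Summation over $b=4^nv_0$ gives
$\int_{v_0}^{+\infty}v^{-2}\cos\omega v\,\diff v\ge-1/(2v_0)$. On
$[v_0,+\infty)$, the function $v^{-2}-\kappa(v)$ is positive and has integral
$1/v_0-8$. Therefore
\[
\int_{-\infty}^{+\infty}\kappa(v)\cos\omega v\,\diff v\ge16-\frac3{v_0}>-9.5 .
\]
By Plancherel's theorem in the variable $\log\tau$, the operator with kernel
$(\tau\tau')^{-1/2}\kappa(\log(\tau/\tau'))$ is bounded, and it is bounded below
by $-9.5$. We apply this to $\beta1_{(0,u)}$ and integrate in $u$. As $h\ge0$,
the result is
\[
\calQ(\beta)\ge-19\int_0^1(1-\tau)|\beta(\tau)|^2\,\diff\tau
=-9.5\,\|\beta\|^2. \qedhere
\]
\end{proof}

\subsection{The action on constants}
Let $g(\tau):=\int_0^1K(\tau,\tau')\,\diff\tau'$, and put
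\[
U(\tau):=g(\tau)+g(1-\tau),\qquad V(\tau):=h(\tau)+h(1-\tau),\qquad q:=U+V.
\]
The sesquilinear form associated with $\calQ$ satisfies
$\calQ(\beta,1)=\int_0^1q\beta\,\diff\tau$ for symmetric $\beta$. In particular,
$q_1:=\calQ(1)$ is the mean of $q$.

\begin{lem}
We have $q_1>q_0+\frac15$, and $|q(\tau)-q_0|\le\frac12$ for $0<\tau<1$.
\label{lem-constants}
\end{lem}

\begin{proof}
Write $\lambda:=\log(3+\sqrt8)$. With the ratio
$W=\min(\tau,\tau')/\max(\tau,\tau')$ as variable of integration, we find that
\begin{equation}
g(\tau)=\int_0^{8/9}\Big\{(1-\tau)W^{\frac12}
+W^{-\frac12}\Big(1-\frac\tau W\Big)_+\Big\}\frac{\diff W}{(1-W)^2}
=(6\sqrt2-\lambda)(1-\tau)+g_0(\tau),
\label{eq-g}
\end{equation}
where $g_0(\tau)=0$ for $\tau\ge\frac89$, while
\[
g_0(\tau)=6\sqrt2+\lambda-\Big(\frac9{\sqrt2}+3\lambda\Big)\tau-3\sqrt\tau
-(1-3\tau)\artanh\sqrt\tau,\qquad \tau\le\tfrac89.
\]
(To check this, note that $g_0''=\tau^{-3/2}(1-\tau)^{-2}$ and that $g_0$ and
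$g_0'$ vanish at $\frac89$.) Fubini's theorem gives
\[
q_1=2(6\sqrt2-\lambda)+\int_0^{+\infty}\frac{64\,\nu(y)}{(8+y)^2}\,\diff y
=12\sqrt2-2\lambda+\frac{67}{64}\log9+\frac{113}{72}=17.31473\ldots,
\]
which proves the first assertion. For the second, we may assume by symmetry
that $\tau\le\frac12$.

\emph{The range $0<\tau\le\frac19$.} Here $g_0(1-\tau)=0$ and
$h(1-\tau)=20\tau$, so that
\[
q(\tau)-q_0=-(0.1440\ldots)+(8.347\ldots)\,\tau-3\sqrt\tau
-(1-3\tau)\artanh\sqrt\tau+h(\tau).
\]
On this range,
\[
\tfrac23\sqrt\tau\le(1-3\tau)\artanh\sqrt\tau\le\sqrt\tau,\qquad
7\tau\le h(\tau)\le\tfrac52\sqrt\tau .
\]
The bounds on $h$ hold because $\Lambda(64)>7$, and because
$\sqrt\tau\,(3+\log\frac8\tau)$ is increasing and is less than $\frac52$ at
$\tau=\frac19$. It follows that
\[
-0.15+15\tau-4\sqrt\tau\le q(\tau)-q_0\le-0.14+8.35\,\tau-\tfrac76\sqrt\tau .
\]
The left-hand side is at least $-0.15-\frac4{15}>-\frac12$. The right-hand side
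is convex, and it is less than $0.4$ at both endpoints.

\emph{The range $\frac19\le\tau\le\frac12$.} By \eqref{eq-g}, $g$ is convex.
Since $\nu$ is decreasing, $\Lambda$ is concave, and hence so is $h$. Thus $U$
is convex and $V$ is concave. By symmetry, $U$ decreases and $V$ increases on
$(0,\frac12]$. The explicit formulas give the following values, rounded to three
decimals. For the last row we use $h'(\tau)=\Lambda(y)-(y+8)\nu(y)$, where
$y=8(1-\tau)/\tau$.
\[
\begin{array}{c|ccccccc}
\tau&1/9&1/7&1/6&1/5&1/4&1/3&1/2\\ \hline
U&14.445&13.987&13.703&13.370&12.977&12.531&12.205\\
V&3.018&3.559&3.844&4.148&4.477&4.827&5.072\\
V'&&13.635&&7.896&&3.097&
\end{array}
\]
Between consecutive nodes $\tau_i<\tau_{i+1}$, we have
$q\ge U(\tau_{i+1})+V(\tau_i)>16.99>q_0-\frac12$.

For the upper bound, consider the intervals $[\frac19,\frac16]$,
$[\frac16,\frac14]$, and $[\frac14,\frac12]$. On them, majorize $V$ by its
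tangent at $\frac17$, $\frac15$, and $\frac13$, respectively. Adding $U$ gives
a convex majorant of $q$ on each interval. To two decimals, its endpoint values
are
\[
(17.57,\ 17.59),\qquad(17.59,\ 17.52),\qquad(17.55,\ 17.55).
\]
Hence $q<17.6<q_0+\frac12$.
\end{proof}

\subsection{The conclusion of the argument}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
Let $\beta\in L^2(0,1)$ be symmetric, and write $\beta=c+\eta$, where
$c=\int_0^1\beta$. Then $\eta$ is symmetric with mean zero, and
$\|\eta\|^2=\|\beta\|^2-|c|^2$. By Lemma \ref{lem-constants},
\[
\|q-q_1\|^2=\|q-q_0\|^2-(q_1-q_0)^2\le\tfrac14-\tfrac1{25}=0.21,
\]
so that
\[
2|c|\,|\calQ(\eta,1)|=2|c|\,\bigg|\int_0^1(q-q_1)\eta\,\diff\tau\bigg|
\le\tfrac1{30}|c|^2+6.3\,\|\eta\|^2 .
\]
Combined with Lemma \ref{lem-negative}, this gives
\[
\calQ(\beta)\ge q_1|c|^2-2|c|\,|\calQ(\eta,1)|+\calQ(\eta)
\ge\big(q_0+\tfrac16\big)|c|^2-15.8\,\|\eta\|^2 .
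\]
In other words,
\begin{equation}
\big(q_0+15.8+\tfrac16\big)\bigg|\int_0^1\beta\,\diff\tau\bigg|^2
\le\calQ(\beta)+15.8\,\|\beta\|^2 .
\label{eq-final}
\end{equation}

We apply \eqref{eq-final} to the profiles of a symmetric maximizer for $M(N)$
of size $N$, and sum over $l$. By Proposition \ref{prop-average},
\eqref{eq-mass}, and Lemma \ref{lem-compare},
\[
\big(q_0+15.8+\tfrac16\big)M(N)\le2(q_0+15.8)\log N+\Ordo(1).
\]
As $q_0+15.8<33$, Theorem \ref{thm-best} yields
\[
\Sig\le\frac{2\cdot33}{33+\frac16}=\frac{396}{199}<1.99. \qedhere
\]
\end{proof}

\section{A lacunary construction}
\label{sec-lac}

\subsection{Trace duality and a family of paths}
Let $d:=14$. Let $B_n$ be the finite matrix with entry $(jk)^{-1/2}$ when
$j+k\in\{d,d^2,\ldots,d^n\}$, and $0$ otherwise. By trace duality, some
contraction $A$ has $\sum_{m=1}^nc_{d^m}(A)=\|B_n\|_1$. The Cauchy--Schwarz
inequality gives $M(d^n)\ge\|B_n\|_1^2/n$. Hence, by Theorem \ref{thm-best},
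\begin{equation}
\Sig\ge\frac1{\log d}\bigg(\liminf_{n\to+\infty}\frac{\|B_n\|_1}n\bigg)^2 .
\label{eq-dual}
\end{equation}
Chase's permutation amounts to compressing $B_n$ to $2\times2$ blocks. We use
$6\times6$ blocks instead.

Call $j$ a \emph{root of level $m$} if $d^{m-1}<j<d^m-d^{m-1}$ and
$j\ne d^m/2$. Its \emph{partner} $j':=d^m-j$ is a root of the same level. If
$1\le k<d^{i-1}$, call $d^i-k$ a \emph{child} of $k$. It lies in
$(d^i-d^{i-1},d^i)$, so it is not a root, and it determines both $i$ and $k$.
For a root $j$ of level $m\le n-3$, put $j^*:=d^{m+1}-j$. Let $u_j$ and $v_j$
be the unit vectors in the directions of
\[
\sum_{i=m+1}^{m+3}\frac{e_{d^i-j}}{\sqrt{d^i-j}}\qquad\text{and}\qquad
\sum_{i=m+2}^{m+3}\frac{e_{d^i-j^*}}{\sqrt{d^i-j^*}},
\]
respectively. Thus $u_j$ is supported on children of $j$, one of which is
$j^*$, and $v_j$ is supported on children of $j^*$. As $j$ runs through the
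roots, all the vectors $e_j,u_j,v_j$ have disjoint supports.

Suppose that two indices in these supports have sum $d^i$. The larger one lies
in $[d^i/2,d^i)$. So it is either a root, and then the two are partners, or a
child, and then it is a child of the smaller one. It follows that the
compression of $B_n$ to the span of
\[
v_j,\ u_j,\ e_j,\ e_{j'},\ u_{j'},\ v_{j'}
\]
is the adjacency matrix of a weighted path through these six vectors, in this
order. With $t:=j/d^m$, the five weights are $d^{-m}$ times
$\epsilon,a,w,a',\epsilon'$, where
\begin{gather*}
w^2=\frac1{t(1-t)},\qquad a^2=\frac{\alpha(t)}t,\qquad
\alpha(t):=\sum_{i=1}^3\frac1{d^i-t},\\
\epsilon^2=\frac1{(d-t)^2\alpha(t)}\Big(\frac1{d^2-d+t}+\frac1{d^3-d+t}\Big),
\end{gather*}
and $a',\epsilon'$ are obtained by replacing $t$ with $1-t$. The trace norm of
the compression is $2d^{-m}S(t)$, where
\[
S(t):=\left\|\begin{pmatrix}\epsilon&0&0\\ a&w&0\\ 0&a'&\epsilon'\end{pmatrix}
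\right\|_1=S(1-t).
\]
The trace norm of $B_n$ is at least the sum of the trace norms of its
compressions to mutually orthogonal subspaces. Each pair of partners gives one
such subspace, so level $m$ contributes $d^{-m}\sum_jS(j/d^m)$, where $j$ runs
through all roots of that level. This is a Riemann sum, and we conclude that
\begin{equation}
\liminf_{n\to+\infty}\frac{\|B_n\|_1}n\ge\int_{1/d}^{1-1/d}S(t)\,\diff t .
\label{eq-paths}
\end{equation}

\subsection{The estimate of the blocks}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main}]
Let $s_1,s_2,s_3$ be the singular values of the $3\times3$ matrix above, and
put $E:=s_1s_2+s_1s_3+s_2s_3$. Then
\[
S^2=\sum_i s_i^2+2E,\qquad E^2=\sum_{i<k}s_i^2s_k^2+2Ss_1s_2s_3 .
\]
The sum $\sum_{i<k}s_i^2s_k^2$ is the sum of the squares of the $2\times2$
minors, which include $aa'$, $\epsilon w$, and $\epsilon'w$. Also,
$s_1s_2s_3=\epsilon w\epsilon'$ and $S\ge w$. Therefore
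$E^2\ge(aa')^2+w^2(\epsilon+\epsilon')^2$. Writing $t=\sin^2(\theta/2)$ with
$0<\theta<\pi$, so that $2/w=\sin\theta$, we obtain
\[
\frac{S^2}{w^2}\ge1+(1-t)\alpha(t)+t\alpha(1-t)
+\sin\theta\,\sqrt{\alpha(t)\alpha(1-t)+(\epsilon+\epsilon')^2}.
\]

We estimate the terms for $d=14$. First,
$\alpha(t)\ge\alpha(0)+t/196$ and $\alpha(0)>0.07689$. Second, $\alpha$ is
logarithmically convex, so
$\alpha(t)\alpha(1-t)\ge\alpha(\frac12)^2>0.006328$. Third,
$(d-t)^2\alpha(t)\le d+1+1/d=211/14$, whence
\[
\epsilon^2\ge\frac{14}{211}\Big(\frac1{183}+\frac1{2731}\Big)>\frac1{2600},
\]
and the same holds for $\epsilon'$. It follows that
\[
\frac{S^2}{w^2}\ge1.07689+0.08869\sin\theta+\frac{\sin^2\theta}{392}
\ge(1.0377+0.0427\sin\theta)^2 .
\]
Since $w\,\diff t=\diff\theta$, and the range of integration in
\eqref{eq-paths} is $|\cos\theta|\le\frac67$, we get
\[
\int_{1/14}^{13/14}S(t)\,\diff t\ge1.0377\cdot2\arcsin\tfrac67
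+0.0427\cdot\tfrac{12}7>2.21 .
\]
Finally, \eqref{eq-dual} and \eqref{eq-paths} give
$\Sig\ge2.21^2/\log14=1.8506\ldots>1.85$.
\end{proof}

\begin{rem}
Neither bound in Theorem \ref{thm-main} is claimed to be optimal. The cutoff
$8p$ and the function $\mu$ were chosen so that Lemma \ref{lem-constants} can
be checked from closed formulas, and the blocks above use only part of the
matrix $B_n$. Finding the exact value of $\Sig$ remains an open problem.
\end{rem}

\end{document}
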